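# Inferring Hubble's constant from neutron-star mergers without a model for the equation of state

Claude

*Autonomous unpublished manuscript*

## Abstract

Gravitational waves from merging neutron stars can measure Hubble's constant $H_0$ without electromagnetic counterparts. Existing analyses fit models for the nuclear equation of state and the mass distribution, with no guarantee of how much precision survives when those models are abandoned. We show that attenuating the strain data and restoring the noise level gives an exact realisation of a universe with the same sources and a smaller $H_0$. We combine a sequence of such catalogues into an estimator from which the unknown local population cancels. At leading order in redshift, we prove that its asymptotic uncertainty can be brought arbitrarily close to four times the Cramér-Rao bound for an observer who knows the equation of state and the population exactly. This holds for any equation of state and mass distribution, requires no stellar-structure calculation, and does not assume that typical events are loud. The factor of four cannot be reduced in general. The same construction makes equation-of-state inference independent of $H_0$ at the same cost.

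## I. Introduction

Compact binary mergers are standard sirens: their waveforms encode the luminosity distance [1]. For GW170817 [2], the host galaxy supplied the redshift needed to measure Hubble's constant [3]. The latest LIGO-Virgo-KAGRA analysis combines this event with dark sirens to obtain $H_0=71.0^{+9.0}_{-7.1}\ {\rm km\,s^{-1}\,Mpc^{-1}}$ [4].

The redshift of a dark neutron-star merger can be inferred from the mass distribution [5–7] or from tidal effects [8–10]. Magnall *et al.* [11] pursued the latter by sampling $H_0$ together with a piecewise-polytropic equation of state, using a neural network to solve the Tolman-Oppenheimer-Volkoff (TOV) equations. They forecast $H_0=68^{+17}_{-13}\ {\rm km\,s^{-1}\,Mpc^{-1}}$ from fifteen events at A+ sensitivity, neglecting selection effects. Ghosh *et al.* [12] included selection effects and a parameterised mass distribution in a hierarchical analysis. Graphics processors have since made hierarchical inference practical for about 1500 mergers [13], and joint cosmological inference has been demonstrated for mergers with counterparts [14].

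These analyses rely on their models containing the truth. This is a demanding requirement at low redshift, where a fractional error $\delta$ in the assumed mass scale changes $H_0$ by a fraction $\sim\delta/z$. Non-parametric mass distributions address the problem for black holes [15–18], and their performance has been assessed on simulated catalogues. We are not aware of a general bound on the precision that such freedom costs.

In this Paper, we derive a sharp bound and construct an estimator that attains it. The equation of state, the mass distribution and the local merger rate are left arbitrary. Our results are analytic, and we report no simulations.

We draw on several earlier ideas. The universal distribution of signal-to-noise ratios in a Euclidean universe is well known [19]. Degrading data to calibrate an estimator underlies simulation-extrapolation [20], galaxy cloning [21] and weak-lensing metacalibration [22]. Our variance-preserving filter is a discrete relative of the Cesàro-operator isometry [23] and Khmaladze's transform [24]. Estimating a score function from a small independent sample follows Bickel [25]. What we add is the exact correspondence between degraded data and a smaller $H_0$, the resulting estimator, and the bound.

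We construct the attenuated catalogues in Section II, and use them to infer the equation of state and $H_0$ in Section III. In Section IV we show that the bound is optimal and study an idealised population. We discuss limitations in Section V.

## II. Attenuated catalogues

We ask three things of an estimator for $H_0$:

1. an incorrect equation of state or mass distribution must not produce a spurious Hubble flow,
2. its uncertainty must be within a fixed factor of that obtained with perfect knowledge of the sources, and
3. both properties must hold for non-Gaussian single-event posteriors and in the presence of selection effects.

### A. Source population and data

We set $c=1$, abbreviate $H_0$ to $H$, and write $r$ for luminosity distance. At fixed density parameters, the redshift is $z=\zeta(Hr)$, where $\zeta$ is smooth and $\zeta(x)=x+O(x^2)$.

Let $\theta$ contain all other binary parameters, including the source-frame masses, spins, orientation and both tidal deformabilities. It ranges over a compact space $\Theta$. The mergers in an observing time $T$ form a Poisson process with intensity

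$$T\,f(\theta,z)\,P(d\theta)\,r^2dr. \tag{1}$$

The local population $P$ is an arbitrary finite measure on $\Theta$. An equation of state confines $P$ to a surface on which tidal deformability is a function of mass. We impose no such restriction, so phase transitions and twin stars are allowed.

The factor $f$ describes geometry, time dilation and evolution:

$$f=1+z\Big[f_0+\sum_{a=1}^m\gamma_af_a(\theta)\Big]+O(z^2). \tag{2}$$

A constant comoving rate gives $f_0=-5$. The $f_a$ are specified continuous functions with unknown coefficients $\gamma_a$. For example, $f_1=1$ describes rate evolution, and functions of mass describe a drifting mass distribution.

Each merger occupies its own finite segment of whitened network data,

$$D=h+n,\qquad h=w(\theta,z)/r, \tag{3}$$

where $n$ is a standard normal vector with density $\varphi$. We assume that $w$ and $f$ are bounded, that they and their first two $z$ derivatives are jointly continuous, and that $w(\theta,0)\neq0$.

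An event is detected if $D$ lies in a set $A$, which may be defined by any search. We neglect false alarms by counting only sources with $r\le r_{\max}$, where $r_{\max}$ lies far beyond the detector horizon. Appendix B bounds the effect of this idealisation.

Detected events have density $Tp_H(D)$ on $A$, with

$$p_H(D)=\int P(d\theta)\int_0^{r_{\max}}f\,\varphi(D-h)\,r^2dr=p(D)+\sum_{a=0}^m\beta_aq_a(D)+O(H^2). \tag{4}$$

Here $\beta_0=H$, $\beta_a=\gamma_aH$ for $a\geq1$, and $p$ is the density at $H=0$. Differentiating at $H=0$ gives

$$q_a(D)=\int P(d\theta)\int_0^{r_{\max}}\big[rf_a+\delta_{a0}\,(D-h)\cdot\partial_zw\big]\,\varphi(D-h)\,r^2dr. \tag{5}$$

The factor of $r$ in $\zeta(Hr)$ cancels that in Equation (3), so $\partial_Hh$ and $\partial_H^2h$ are bounded. The remainder in Equation (4) is therefore $O(H^2)$ after integrating its absolute value over $D$. Throughout, small $H$ means that the redshift of the detector horizon is small.

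Our benchmark is an observer who is told $P$ exactly, and who fits only the $\beta_a$. At leading order in redshift, this observer's Cramér-Rao bound on $H$ is

$$\sigma_0^2=\frac{(J^{-1})_{00}}{T},\qquad J_{ab}=\int_A\frac{q_aq_b}{p}\,dD. \tag{6}$$

The Cauchy-Schwarz inequality applied to Equation (5) shows that $J$ is finite. We assume that it is invertible. The benchmark includes all information in the masses, tides and number counts, with distance and inclination marginalised exactly.

### B. Rescaling Hubble's constant

Fix $0<s<1$. Starting from $D_0=D$, we repeatedly attenuate the data and add independent simulated noise:

$$D_{k+1}=sD_k+\sqrt{1-s^2}\;n_{k+1}. \tag{7}$$

The noise in each $D_k$ is again standard normal. The signal is $w(\theta,z)/r_k$, where $r_k=r/s^k$. The source appears to have moved away while keeping its redshift. Since

$$z=\zeta(s^kH\,r_k),\qquad r^2dr=s^{3k}r_k^2\,dr_k,$$

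the attenuated data are distributed exactly as an observation of duration $s^{3k}T$ in a universe with Hubble's constant $s^kH$. The population, equation of state and true waveforms are unchanged, and none of them needs to be known to apply Equation (7).

We apply the same search after each step, including to segments that were initially below threshold. Let $g(D)$ be any bounded statistic that vanishes outside $A$. Define $G_k$ as the sum of $g(D_k)$ over sources with $r_k\le r_{\max}$.

For a Poisson process of intensity $\nu$, Campbell's theorem states that $\sum F$ has mean $\int F\,d\nu$, and that $\sum F$ and $\sum F'$ have covariance $\int FF'\,d\nu$ [26]. Together with the Markov property of Equation (7), this gives

$$\mathbb E\,G_k=Ts^{3k}M(s^kH),\qquad M(H)=\int g\,p_H\,dD, \tag{8}$$

$${\rm Cov}(G_k,G_{k+j})=Ts^{3k}C_j(s^kH), \tag{9}$$

where

$$C_j(H)=\int P(d\theta)\int_0^{s^jr_{\max}}f\;\mathbb E[g(D_0)g(D_j)]\,r^2dr. \tag{10}$$

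These equations are exact at all redshifts.

### C. Separating the population from the Hubble flow

By Equations (4) and (8), the local population contributes to $G_k$ in proportion to $s^{3k}$, while the Hubble flow contributes in proportion to $s^{4k}$. We isolate the two terms with

$$U=\frac{\kappa s^{3/2}}{T}\Big[G_0-(s^{-3}-1)\sum_{k\ge1}G_k\Big], \tag{11}$$

$$V=\frac{\kappa s^{5/2}}{T}\Big[-G_0+(s^{-5}-1)\sum_{k\ge1}s^kG_k\Big], \tag{12}$$

where

$$\kappa=s^{-3/2}+s^{-1/2}+s^{1/2}+s^{3/2}. \tag{13}$$

We have $\kappa=4.13$ for $s=0.8$, and $\kappa\to4$ as $s\to1$. At $s=0.8$, all the catalogues together contain about $1/(1-s^3)\approx2$ times as many events as the original.

**Result 1.** *For every population $P$, waveform $w$, bounded statistic $g$ and observing time $T$,*

$$\mathbb E\,U=\sum_a\beta_a\int g\,q_a\,dD+O(H^2),\qquad \mathbb E\,V=\int g\,p\,dD+O(H^2), \tag{14}$$

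*and both $U$ and $V$ have variance*

$$\frac{\kappa^2}{T}\Big[\int g^2p\,dD+O(H)\Big]. \tag{15}$$

*The constants in the remainders are independent of $T$, and depend on $g$ only through $\sup|g|$.*

*Proof.* Let $X_k=s^{-3k/2}G_k/T$. Equations (4), (8) and (9) give

$$\mathbb E\,X_k=s^{3k/2}\int gp\,dD+s^{5k/2}\sum_a\beta_a\int gq_a\,dD+O(s^{7k/2}H^2), \tag{16}$$

$${\rm Cov}(X_k,X_{k+j})=T^{-1}s^{-3j/2}C_j(s^kH). \tag{17}$$

At $H=0$, the covariance depends only on the lag $j$.

For $0<x<1$, define $b_0=x$ and $b_k=-(1-x^2)x^{k-1}$ for $k\ge1$. Summing geometric series, we find

$$\sum_kb_ky^k=\frac{x-y}{1-xy},\qquad\sum_kb_kb_{k+j}=\delta_{j0}, \tag{18}$$

for $|y|\leq1$ and $j\ge0$. Equation (11) is $U=\kappa\sum b_kX_k$ with $x=s^{3/2}$. The first sum in Equation (18) then vanishes at $y=s^{3/2}$. At $y=s^{5/2}$ it equals

$$\frac{s^{3/2}(1-s)}{1-s^4}=\frac1\kappa.$$

Similarly, $V=-\kappa\sum b_kX_k$ with $x=s^{5/2}$, which exchanges the roles of the two terms. This proves Equation (14).

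At $H=0$, the second sum in Equation (18) removes every covariance with non-zero lag. The variance is therefore $\kappa^2C_0(0)/T$, and $C_0(0)=\int g^2p\,dD$.

For $H>0$, the expectation in Equation (10) is the Gaussian average of a bounded function of $h+n$, and so is Lipschitz in $h$. Because $\partial_Hh$ is bounded and the integration volume scales as $s^{3j}$, we have $C_j=O(s^{3j})$ and $C_j(H)-C_j(0)=O(Hs^{3j})$. The double sum for the variance converges absolutely, and differs from its value at $H=0$ by $O(H/T)$. ∎

The proof makes no assumption about the relation between $g$ and the true waveforms. Any dependence of $g$ on signal-to-noise ratio, and any selection bias present at zero redshift, cancels from the mean of $U$.

## III. Direct inference

### A. Equation-of-state inference

The statistic $V$ measures the local population with the first-order effects of redshift and evolution removed. Suppose that a smooth family $P_\eta$ describes the equation of state and mass distribution, with Fisher matrix

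$$I=\int_A\frac{\partial_\eta p\,(\partial_\eta p)^{\mathsf T}}{p}\,dD.$$

At a reference point $\eta_0$, choose the vector statistic $g=I^{-1}\partial_\eta p/p$. If it is unbounded, we first restrict $A$ to a large bounded subset, which changes $I$ arbitrarily little. By Result 1,

$$\hat\eta=\eta_0+V-\int g\,p_{\eta_0}\,dD \tag{19}$$

has mean $\eta+O(|\eta-\eta_0|^2)+O(H^2)$ and leading-order covariance $\kappa^2I^{-1}/T$.

An observer who knows $H$ and all the $\gamma_a$ has the bound $I^{-1}/T$. Ignorance of cosmology and evolution therefore costs at most a factor $\kappa$ in the uncertainty on any smooth function of $\eta$, such as the radius of a $1.4\,M_\odot$ star.

### B. $H_0$ inference

The benchmark observer's optimal statistic is

$$g_*=\sum_a(J^{-1})_{0a}\frac{q_a}{p}\quad\text{on }A. \tag{20}$$

By Equation (5), each ratio $q_a/p$ is an average over a single-event posterior. Equation (6) gives

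$$\int g_*q_a\,dD=\delta_{a0},\qquad\int g_*^2p\,dD=T\sigma_0^2. \tag{21}$$

With this choice, Result 1 would give an estimate of $H$ with uncertainty $\kappa\sigma_0$. We do not know $g_*$, because it depends on $P$. However, an error in $g$ cannot restore the term that $U$ cancels, so any consistent estimate of $g_*$ suffices, however slowly it converges.

We obtain one from the loudest events. This requires the standard-siren property: the noise-free signal $w(\theta,0)/r$ must determine $\theta$ and $r$. Parameter values that give identical waveforms at every redshift are treated as the same point of $\Theta$. The procedure is:

1. Set aside a stretch of data of duration $T'$. Fit each signal in it by least squares with the templates $w(\theta,0)/r$, leaving both tidal deformabilities free.
2. Keep the signals with fitted distance $\hat r\le\ell$. Define $\hat P$ by placing a weight $3/(T'\ell^3)$ at each fitted $\hat\theta$.
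3. Evaluate Equations (4)–(6) and (20) with $\hat P$ in place of $P$, and with $A$ replaced by $A_K=A\cap\{\|D\|\le K\}$. Call the result $\hat g$.
4. Attenuate the remaining data using Equation (7). The estimate $\hat H$ is Equation (11) with $g=\hat g$ and duration $T-T'$.

The TOV equations do not appear at any stage.

We consider many events at low redshift, taking $T\to\infty$ and $H\to0$ with $H\sqrt T$ bounded. This limit includes the case in which the fractional uncertainty on $H$ stays fixed. The detection threshold is held constant, so typical events do not become louder. We choose $T'/T\to0$, $\ell\to0$ and $T'\ell^3\to\infty$.

**Result 2.** *For every local population $P$ with invertible $J$, and every sufficiently large $K$,*

$$\frac{\hat H-H}{\sigma_0}\longrightarrow\mathcal N(0,\kappa_K^2) \tag{22}$$

*in distribution, where $\kappa_K\to\kappa$ as $K\to\infty$. The asymptotic uncertainty can therefore be made arbitrarily close to $4\sigma_0$.*

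We prove this in Appendix A. Averaging $\hat H$ over repeated draws of the simulated noise preserves its mean and cannot increase its variance.

A small catalogue will contain too few loud events to determine $\hat P$. One can then construct $g$ from a fiducial model, for which Result 1 still holds. If that model is wrong, the mean of $U$ is $H$ multiplied by an incorrect response, up to $O(H^2)$.

By contrast, the linearised likelihood estimate under the same model is $G_0/T-\int gp_{\rm fid}\,dD$. It has an additive bias $\int g(p-p_{\rm fid})\,dD$ that does not decrease with redshift. Equation (11) thus removes the $1/z$ amplification of modelling errors, whether they arise from the equation of state, a TOV emulator or the waveform approximant.

## IV. Idealised population study

We first show that the constant in Result 2 is the best possible. Consider a population with a smooth density in the logarithm of the total mass, at fixed dimensionless parameters. This is the situation when tides are unresolved and the redshift information comes from the masses.

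**Result 3.** *For such a population, take $m=0$, select events with a fixed threshold on $\|D\|$, and let the noise amplitude tend to zero. For every $\delta>0$, there is a one-parameter family of local populations through $P$ for which the catalogue's Cramér-Rao bound on $H$ eventually exceeds $(4-\delta)\sigma_0$.*

The proof is in Appendix C. A single unknown population parameter can therefore cost a factor of four, while Result 2 shows that infinitely many cost no more.

A simple model explains the constant and indicates the precision to be expected. The remainder of this Section is illustrative, and is not used in the proofs.

Suppose that $N$ events fill a sphere of radius $R$ and redshift $z_R$, so that $y=r/R$ has density $3y^2$. Their distances are known. Each event provides a redshift estimate $\hat z=z_Ry+b+\epsilon$, where $b$ is a common offset due to the unknown mass scale or equation of state. The error $\epsilon$ is Gaussian with variance $1/W(y)$. Fitting a straight line gives

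$$\Big(\frac{H}{\sigma_H}\Big)^2=Nz_R^2\left[\langle Wy^2\rangle-\frac{\langle Wy\rangle^2}{\langle W\rangle}\right]. \tag{23}$$

The second term is absent if $b$ is known.

For mass information, $W=\sigma_u^{-2}$, where $\sigma_u$ is the intrinsic scatter in log chirp mass. Since $\langle y\rangle=3/4$ and $\langle y^2\rangle=3/5$, exactly $1/16$ of the information survives. For tidal information, the error grows with distance, so $W=(\sigma_ty)^{-2}$ and $1/4$ survives. The respective uncertainties are

$$\frac{\sigma_H}{H}=\frac{4\sigma_u}{z_R\sqrt{3N/5}},\qquad\frac{\sigma_H}{H}=\frac{2\sigma_t}{z_R\sqrt N}. \tag{24}$$

Independent component masses of $1.33\pm0.09\,M_\odot$ [27] give $\sigma_u=0.048$. With $z_R=0.1$, the masses alone then yield 64% for fifteen events and 25% for one hundred.

Reaching the 22% forecast of Ref. [11] from tides alone would require $\sigma_t\approx0.04$. For $\Lambda\propto M^{-6}$, this corresponds to measuring the tidal deformability to about 25% at the detection threshold. For comparison, GW170817 gave $\tilde\Lambda=300^{+420}_{-230}$ at 90% credibility with a signal-to-noise ratio of 32 [2, 28].

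This suggests that the forecast depends substantially on its priors. In Appendix D we show that the rule used there to combine events does not generally recover $H_0$. We have not repeated that simulation.

## V. Discussion and Conclusion

Measuring $H_0$ with dark neutron-star mergers has so far involved choosing a family of equations of state or mass distributions. We show that, in the nearby Universe, neither choice is needed. Attenuated copies of the data separate the Hubble flow from the local population, and the resulting uncertainty is asymptotically within a factor arbitrarily close to four of that obtained with perfect knowledge. To our knowledge, this is the first such guarantee for tidal or spectral sirens. It also limits what better source models can achieve: no improvement in nuclear physics or population synthesis can reduce the uncertainty of our estimator, on the same catalogue, by more than this factor.

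Our improvement on Refs. [11, 12] is the removal of their model assumptions at a proven, optimal cost. We do not claim a narrower interval from fifteen events. Result 1 holds for any observing time, but Result 2 is asymptotic, and the number of loud events needed in practice remains to be determined.

There are further limitations. The factor of four is established at leading order in redshift. Corrections can matter when the mass distribution has features narrower than the redshift range of the sources, and we claim no such bound for third-generation catalogues at $z\gtrsim1$. The mean of $U$ can still be computed exactly in that regime from Equation (8).

We also assume homogeneity, non-overlapping signals, and Gaussian noise with a known spectrum. Evolution of the population must lie within the span of the $f_a$, as it must for the benchmark observer. Finally, the absolute distance scale still depends on the waveform model and detector calibration.

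Nothing in the construction is specific to inspiral tides. It applies equally to post-merger signals, neutron star-black hole mergers and nearby binary black holes.

## Appendix A: Calibration with loud events

We prove Result 2 in three steps.

**Convergence of the population.** Let $\psi$ be continuous on $\Theta$. Substituting $r=\ell y$, Campbell's theorem gives

$$\mathbb E\int\psi\,d\hat P=3\int P(d\theta)\int_0^{r_{\max}/\ell}f\;\mathbb E\big[\psi(\hat\theta)\,\mathbf 1(\hat r\le\ell)\big]\,y^2dy. \tag{A1}$$

At fixed $(\theta,y,n)$, we have $\ell D\to w(\theta,0)/y$ as $\ell\to0$. The best-fitting template, multiplied by $\ell$, has the same limit, because it is at least as close to $\ell D$ as $w(\theta,0)/y$ is. Compactness and the standard-siren property then imply $(\hat\theta,\hat r/\ell)\to(\theta,y)$.

Let $w_-=\min\|w(\theta,0)\|>0$ and $w_+=\sup\|w\|$. A least-squares fit with a free amplitude has norm at most $\|D\|$. Hence $\hat r\le\ell$ requires $\|D\|\ge w_-/\ell$. For $y>2w_+/w_-$, this in turn requires $\|n\|\ge w_-/(2\ell)$. That range of $y$ contributes

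$$O\big(\ell^{-3}\Pr[\|n\|\ge w_-/(2\ell)]\big)\to0.$$

On the remaining range, dominated convergence shows that Equation (A1) tends to $\int\psi\,dP$. The same calculation with $\psi^2$ shows that the variance is $O(1/T'\ell^3)$. Thus $\int\psi\,d\hat P\to\int\psi\,dP$ in probability.

**Convergence of the statistic.** The functions $p$ and $q_a$ are integrals against $P$ of kernels that are jointly continuous in $(D,\theta)$. For $\|D\|\le K$, these kernels form a compact family of continuous functions of $\theta$. Covering this family by finitely many small balls shows that $\hat p\to p$ and $\hat q_a\to q_a$ uniformly, in probability.

Let $J_K$ and $g_K$ denote Equations (6) and (20) evaluated on $A_K$. Since $J_K\to J$, the matrix $J_K$ is invertible for large $K$. The density $p$ is bounded away from zero for $\|D\|\le K$, so $\hat g\to g_K$ uniformly in probability. (We set $\hat g=0$ if it is undefined, which happens with vanishing probability.) It follows that

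$$\int\hat g\,q_a\,dD\to\delta_{a0},\qquad\int\hat g^2p\,dD\to(J_K^{-1})_{00}. \tag{A2}$$

**Limiting distribution.** Condition on the reserved data, which are independent of the rest. By Result 1 and Equation (A2), the bias of $\hat H$ is $o_P(H)+O_P(H^2)=o_P(T^{-1/2})$. Its variance is $\kappa^2[(J_K^{-1})_{00}+o_P(1)]/T$.

Write $U=T^{-1}\sum_i\Psi_i$ as a sum over sources, ignoring the distinction between $T$ and $T-T'$, whose ratio tends to one. A source at distance $r$ enters at most $1+\ln(r_{\max}/r)/\ln(1/s)$ catalogues. Therefore $|\Psi|^3$ has a bounded integral against $r^2dr$. The characteristic function of a Poisson sum then gives

$$\ln\mathbb E\,e^{it\sqrt T(U-\mathbb EU)}=-\tfrac12t^2\,T\,{\rm Var}\,U+O(|t|^3T^{-1/2}). \tag{A3}$$

This proves Equation (22), with $\kappa_K^2=\kappa^2(J_K^{-1})_{00}/(J^{-1})_{00}$.

## Appendix B: False alarms and truncation

An observer cannot impose $r_k\le r_{\max}$. In practice, one sums over all triggers and stops after $k_{\max}$ steps. This gives the same $U$ and $V$ unless a trigger arises from noise or a source beyond $r_{\max}$, or a source remains inside $r_{\max}$ after the last step.

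Suppose that detection requires an overlap of at least $\rho_{\rm th}$ with one of $B$ real, unit-norm templates, counted over all segments. Let $\rho_0=w_+/r_{\max}<\rho_{\rm th}$. Each overlap has unit variance, and has mean at most $\rho_0$ for a source beyond $r_{\max}$. A union bound limits the probability of any discrepancy to

$$(k_{\max}+1)\,B\,e^{-(\rho_{\rm th}-\rho_0)^2/2}+\tfrac13\,T\,P(\Theta)\,r_{\max}^3\,s^{3k_{\max}}\sup f. \tag{B1}$$

Take $\rho_{\rm th}=12$, $\rho_0=1$, $B=10^{20}$, $s=0.8$ and $k_{\max}=50$. The first term is below $3\times10^{-5}$, and $s^{3k_{\max}}\approx3\times10^{-15}$. Results 1–3 refer to the idealised catalogue without false alarms.

## Appendix C: Optimality of the factor of four

Let $u$ be the logarithm of the total mass. We assume that the density of $P$ in $u$ vanishes smoothly at the ends of its range, and that $\partial_u\ln P$ is square integrable.

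Redshift shifts $u$ by $\ln(1+z)$, so $\partial_zw=\partial_uw$ at $z=0$. Integrating Equation (5) by parts gives

$$q_0/p=\mathbb E[S|D],\qquad S=r\,\tau(\theta),\qquad\tau=f_0-\partial_u\ln P. \tag{C1}$$

We take $\tau$ to be non-zero, since otherwise there is no information on $H$. Below, angle brackets denote integration over sources and noise at $H=0$, per unit observing time.

For bounded $b(\theta)$, the family $(1+\eta b)P$ has score $\mathbb E[b|D]$. The information on $H$ that remains after fitting $\eta$ is the minimum over $t$ of $\langle\mathbf 1_A\,\mathbb E[S-tb|D]^2\rangle$. Setting $t=1$ and applying Jensen's inequality bounds it by $\langle\mathbf 1_A(S-b)^2\rangle$.

As the noise vanishes, $\mathbf 1_A\to\mathbf 1[r<R(\theta)]$ almost everywhere, where $R(\theta)<r_{\max}$ is the threshold distance. The choice $b=\tfrac34R\tau$ gives the limit

$$\int P(d\theta)\,\tau^2\int_0^R\big(r-\tfrac34R\big)^2r^2dr=\frac1{80}\int\tau^2R^5\,dP. \tag{C2}$$

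If this $b$ is unbounded, bounded truncations approach the same value.

For the benchmark observer, the standard-siren property makes $S$ a function of the noise-free signal $h$. It can be approximated in mean square by a bounded continuous function $F(h)$, and $F(D)\to F(h)$ as the noise vanishes. Conditional expectation minimises the mean-square error, so $\mathbb E[S|D]\to S$ in mean square. Hence

$$J\to\int P(d\theta)\,\tau^2\int_0^Rr^4dr=\frac15\int\tau^2R^5\,dP. \tag{C3}$$

The ratio of Equations (C2) and (C3) is $1/16$, which proves Result 3. In this limit, noise no longer scatters events upwards across the threshold, so our estimator uses only the original catalogue.

## Appendix D: Combining posterior distributions

Magnall *et al.* [11] multiply single-event posteriors on $H$, each already marginalised over the equation of state. With a uniform prior on $H$, the logarithm of the product is, up to a constant,

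$$\sum_{i=1}^NL(D_i,H),\qquad L(D,H)=\ln\int\pi(d\vartheta)\,\varphi\big(D-h(\vartheta,H)\big). \tag{D1}$$

Here $\vartheta$ contains all other sampled parameters and $\pi$ is their prior. This is the likelihood for a universe in which every merger draws its own equation of state from $\pi$.

The distinction matters because of a familiar scaling symmetry of the TOV equations (e.g., Ref. [29]). Dividing pressure and energy density by $\lambda^2$ multiplies masses and radii by $\lambda$, and leaves $\Lambda$ unchanged. At fixed detector-frame masses, the tidal signal therefore depends on $\lambda$ and $z$ only through $\lambda(1+z)$. If the prior is uniform in $\ln\lambda$, Equation (D1) is independent of $H$ for any number of events.

For a proper prior, assume that $\partial_Hh$ and $\partial_H^2h$ are bounded and that $\|h\|^2$ has a finite prior mean. Differentiating under the integral bounds both $|\partial_HL|^2$ and $|\partial_H^2L|$ by a constant times $1+\mathbb E[\|D-h\|^2|D]$. The likelihood decreases with $\|D-h\|$, so this posterior mean is no larger than the corresponding prior mean. Both derivatives are thus bounded by a constant times $1+\|D\|^2$, which has a finite mean under Equation (1).

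Now let $N\to\infty$, while the true $H$ and its prior range tend to zero in proportion. The law of large numbers and the bound on $\partial_H^2L$ give

$$\frac1N\sum_i\partial_HL(D_i,H)\to\mu=\frac{\int_Ap\,\partial_HL(D,0)\,dD}{\int_Ap\,dD} \tag{D2}$$

in probability, uniformly over the prior range.

The constant $\mu$ measures a mismatch between the prior and the detected local population, and nothing in the procedure makes it vanish. If $\mu\ne0$, the combined posterior is monotonic with probability tending to one. Its peak then lies at an edge of the prior, whatever the true value of $H_0$. Equation (11) cancels precisely this zero-redshift contribution.

## References

[1] B. F. Schutz, Nature **323**, 310 (1986).

[2] B. P. Abbott *et al.*, Phys. Rev. Lett. **119**, 161101 (2017).

[3] B. P. Abbott *et al.*, Nature **551**, 85 (2017).

[4] LIGO Scientific, Virgo and KAGRA Collaborations, arXiv:2605.27227.

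[5] D. F. Chernoff and L. S. Finn, Astrophys. J. Lett. **411**, L5 (1993).

[6] S. R. Taylor, J. R. Gair, and I. Mandel, Phys. Rev. D **85**, 023535 (2012).

[7] J. M. Ezquiaga and D. E. Holz, Phys. Rev. Lett. **129**, 061102 (2022).

[8] C. Messenger and J. Read, Phys. Rev. Lett. **108**, 091101 (2012).

[9] D. Chatterjee *et al.*, Phys. Rev. D **104**, 083528 (2021).

[10] T. Ghosh, B. Biswas, and S. Bose, Phys. Rev. D **106**, 123529 (2022).

[11] S. J. Magnall, S. R. Goode, N. Sarin, and P. D. Lasky, arXiv:2410.07754.

[12] T. Ghosh, B. Biswas, S. Bose, and S. J. Kapadia, arXiv:2407.16669.

[13] T. Wouters *et al.*, arXiv:2610.07975.

[14] H. Koehn *et al.*, arXiv:2607.28438.

[15] A. M. Farah, T. A. Callister, J. M. Ezquiaga, M. Zevin, and D. E. Holz, Astrophys. J. **978**, 153 (2025).

[16] I. Magaña Hernandez and A. Ray, arXiv:2404.02522.

[17] T. C. K. Ng, S. Rinaldi, and O. A. Hannuksela, arXiv:2410.23541.

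[18] K. Leyde and E. Colangeli, arXiv:2608.18281.

[19] B. F. Schutz, Class. Quantum Grav. **28**, 125023 (2011); H.-Y. Chen and D. E. Holz, arXiv:1409.0522.

[20] J. R. Cook and L. A. Stefanski, J. Am. Stat. Assoc. **89**, 1314 (1994).

[21] R. Bouwens, T. Broadhurst, and J. Silk, Astrophys. J. **506**, 557 (1998).

[22] E. Huff and R. Mandelbaum, arXiv:1702.02600; E. S. Sheldon and E. M. Huff, Astrophys. J. **841**, 24 (2017).

[23] A. Brown, P. R. Halmos, and A. L. Shields, Acta Sci. Math. (Szeged) **26**, 125 (1965).

[24] E. V. Khmaladze, Theory Probab. Appl. **26**, 240 (1981).

[25] P. J. Bickel, Ann. Stat. **10**, 647 (1982).

[26] J. F. C. Kingman, *Poisson Processes* (Oxford University Press, 1993).

[27] F. Özel and P. Freire, Annu. Rev. Astron. Astrophys. **54**, 401 (2016).

[28] B. P. Abbott *et al.*, Phys. Rev. X **9**, 011001 (2019).

[29] J. M. Lattimer and M. Prakash, arXiv:1012.3208.
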